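\documentclass[a4paper,10pt,leqno]{amsart}

\title[Character theory for groups of finite dimension]
{Character theory and Euler characteristic\\for groups of finite dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage{enumerate}

\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}

\newcommand{\mF}{{\mathbb F}}
\newcommand{\mQ}{{\mathbb Q}}
\newcommand{\mZ}{{\mathbb Z}}
\newcommand{\Oc}{{\mathcal O}}
\newcommand{\bs}{\backslash}
\newcommand{\un}{\underline}
\newcommand{\xra}{\xrightarrow}
\newcommand{\td}[1]{\langle #1\rangle}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
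\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{eg}[equation]{Example}
\newtheorem{construction}[equation]{Construction}

\begin{document}

\begin{abstract}
L\"uck, Patchkoria and Schwede established Hopkins--Kuhn--Ravenel character
theory for discrete groups $G$ with a finite model for $\un{E}G$.
We remove the cocompactness assumption.
If $G$ acts properly on a finite dimensional mod $p$ acyclic complex
and its finite $p$-subgroups have bounded order, we compute the rationalized
Morava $E$-cohomology of $BG$ from the $p$-adic cohomology of centralizers,
and we compute the $K(n)$-Euler characteristic whenever it is defined.
Among all groups of finite dimension, we characterize those
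for which the original character map is an isomorphism.
Our formulas hold for every group of type VF,
whereas we construct a group of type VF for which both original formulas fail.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

This paper asks for which discrete groups $G$ the Morava $E$-cohomology of $BG$
is described by generalized characters.
For finite groups the theory is due to Hopkins, Kuhn and Ravenel \cite{HKR}.
L\"uck, Patchkoria and Schwede \cite{LPS} carried it over to groups with a finite
model for $\un{E}G$, the classifying space for proper actions.
We answer the question for all groups with a finite dimensional model,
and we show by examples that the answer does not extend to arbitrary groups.

We first recall the known results. Fix a prime $p$ and a height $n\geq 1$.
Let $K(n)$ be Morava $K$-theory, let $E$ be Morava $E$-theory,
and let $L(E^*)$ be the rational $E^*$-algebra in which the characters of \cite{HKR}
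take their values. Write $G_{n,p}$ for the set of commuting $n$-tuples
$\alpha=(g_1,\dots,g_n)$ of elements of $p$-power order in $G$,
write $G\bs G_{n,p}$ for the set of their conjugacy classes,
and write $C(\alpha)$ for the centralizer of $\alpha$.
Suppose that $\un{E}G$ has a finite model. Then \cite[Theorem A]{LPS} is the formula
\begin{equation}\label{eq:LPS-A}
\chi_{K(n)}(BG)\ =\ \sum_{[\alpha]\in G\bs G_{n,p}}\chi_\mQ(BC(\alpha))
\end{equation}
for the Euler characteristic of $K(n)^*(BG)$,
and \cite[Theorem B]{LPS} says that the character map
\begin{equation}\label{eq:LPS-B}
\chi^G_{n,p}\ :\ L(E^*)\otimes_{E^*}E^*(BG)\ \longrightarrow\
\prod_{[\alpha]\in G\bs G_{n,p}}H^*(BC(\alpha);L(E^*))
\end{equation}
is an isomorphism. Both proofs add one equivariant cell at a time.
The hypothesis excludes many groups of finite virtual cohomological dimension.
It even excludes some groups of type VF, that is, groups in which
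a subgroup of finite index has a finite classifying space \cite{LN,Leary}.\smallskip

{\bf Our results.}
We say that $G$ has {\em finite dimension at $p$} if there is a finite dimensional
$\mF_p$-acyclic $G$-CW-complex with finite stabilizers,
and that $G$ has {\em bounded $p$-torsion} if its finite $p$-subgroups have bounded order.
Every group of finite virtual cohomological dimension has both properties.
The {\em $p$-adic Euler characteristic} of a space $Y$ is
\[ \chi_{\mZ_p}(Y)\ =\ \sum_{i\geq 0}(-1)^i\dim_{\mQ_p} H^i(Y;\mZ_p)[1/p], \]
provided that the sum of these dimensions is finite.
It agrees with $\chi_\mQ(Y)$ if the homology groups of $Y$ are finitely generated,
and with $\chi_{\mF_p}(Y)$ if the total mod $p$ homology is finite.

The first result combines Theorem \ref{thm:Euler} and Corollary \ref{cor:finite}.

\begin{thmA}
Let $G$ be a discrete group of finite dimension at $p$ with bounded $p$-torsion.
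\begin{enumerate}[\em (i)]
\item If $K(n)^*(BG)$ is finite dimensional, then $G\bs G_{n,p}$ is finite,
all terms of the following sum are defined, and
\[ \chi_{K(n)}(BG)\ =\ \sum_{[\alpha]\in G\bs G_{n,p}}\chi_{\mZ_p}(BC(\alpha)). \]
\item $K(n)^*(BG)$ is finite dimensional for all $n\geq 1$ if and only if
$H_i(BG;\mF_p)$ is finite for all $i\geq 0$.
\end{enumerate}
\end{thmA}

Nothing is assumed about centralizers or conjugacy classes;
their finiteness properties are part of the conclusion.
When $\un{E}G$ has a finite model, the centralizers have finitely generated homology groups,
and we recover \eqref{eq:LPS-A}.

The second result, obtained in Corollary \ref{cor:character} and Theorem \ref{thm:iff},
does not even need $K(n)^*(BG)$ to be finite dimensional.

\begin{thmB}
Let $G$ be a discrete group of finite dimension at $p$.
\begin{enumerate}[\em (i)]
\item If $G$ has bounded $p$-torsion, then the character map lifts to an isomorphism
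\[ L(E^*)\otimes_{E^*}E^*(BG)\ \xra{\ \cong\ }\
L(E^*)\otimes_{E^*}\prod_{[\alpha]\in G\bs G_{n,p}}H^*(BC(\alpha);E^*). \]
\item The character map \eqref{eq:LPS-B} is an isomorphism if and only if
the following three conditions hold:
\begin{enumerate}[\em (a)]
\item $G$ has bounded $p$-torsion;
\item the set $G\bs G_{n,p}$ is finite;
\item for each $\alpha\in G_{n,p}$, the total homology $H_*(BC(\alpha);\mZ_{(p)})$
is the direct sum of a finitely generated $\mZ_{(p)}$-module
and a module annihilated by a power of $p$.
\end{enumerate}
\end{enumerate}
\end{thmB}

Condition (a) is in fact necessary for every discrete group, see Proposition \ref{prop:necessary}.

Theorem A and Theorem B\,(i) apply to all groups of type VF, at every prime and height.
One might hope that for such groups the passage to $p$-adic cohomology is unnecessary,
so that \eqref{eq:LPS-A} and \eqref{eq:LPS-B} hold verbatim.
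The third result, proved as Theorem \ref{thm:VF}, refutes this.

\begin{thmC}
For every prime $p$ there is a group $G$ of type VF with the following properties
for all $n\geq 1$. Both sides of \eqref{eq:LPS-A} are defined, but
\[ \chi_{K(n)}(BG)\ =\ p(p^n-1)+\sum_{[\alpha]\in G\bs G_{n,p}}\chi_\mQ(BC(\alpha)), \]
and the character map \eqref{eq:LPS-B} is not surjective.
\end{thmC}

{\bf Examples and limitations.}
Besides groups of type VF, our formulas cover all linear groups and all soluble groups
of type $FP_\infty$, see Example \ref{eg:classes}.
If the elementary abelian $p$-subgroups of a group of finite dimension at $p$
have bounded rank, then the formula of Theorem A holds as soon as
its two sides are defined, see Corollary \ref{cor:rank}.
The hypotheses cannot be dropped:
\begin{itemize}
\item Without finite dimension, Theorems A and B fail for a torsion-free group
(Example \ref{eg:KT}).
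\item Without bounded $p$-torsion, the two sides of the formula in Theorem A can be defined
and different, even for a group acting properly on a tree (Example \ref{eg:affine}).
\item For a group of finite dimension and bounded rank, the left hand side can be defined
while the right hand side is not (Example \ref{eg:dihedral}).
\end{itemize}
We do not treat orbifold Euler characteristics or transchromatic character maps.\smallskip

{\bf Organization.}
Section \ref{sec:map} refines the character map by keeping track of denominators.
Section \ref{sec:character} shows that the refined map is an isomorphism,
and Section \ref{sec:range} compares it with \eqref{eq:LPS-B}.
Morava $K$-theory is the subject of Section \ref{sec:Morava},
and Section \ref{sec:examples} contains the counterexamples.\smallskip

{\bf Related work.}
At height one, Adem \cite{Adem} treated groups of finite virtual cohomological dimension
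under homological finiteness assumptions,
and L\"uck \cite{Lueck} treated groups with a finite model for $\un{E}G$.
At general heights, the best previous result known to us is that of \cite{LPS}.
The subsequent work of Heuts and Patchkoria \cite{HP} on duality and
orbifold Euler characteristics assumes a finitely dominated or finite model.
Replacing cocompactness by bounds on the dimension and the isotropy is an idea familiar from
the completion theorem of L\"uck and Oliver \cite{LO};
Castellana and G\'omez \cite{CG} use related bounds to prove descent for cochain algebras.
Bounded denominators for the Chern character go back to Adams \cite{Adams}.
Proposition \ref{prop:converse} adapts Bousfield's symmetric product argument \cite{Bou}
from acyclicity to finiteness.
Theorem C builds on Leary's use \cite{Leary} of the groups of Bestvina and Brady \cite{BB}
for infinite complexes with an action of $\mZ$ times a finite group.
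The additional step is to tilt the height function,
which makes $p$-divisible homology of a fixed complex visible in a centralizer.

\section{Groups of finite dimension and the character map}\label{sec:map}

In this section we set up the two character maps that will be compared.
For a $G$-space $X$ we write $X_{hG}=EG\times_GX$.
A $G$-CW-complex is {\em proper} if its stabilizers are finite.
We identify $G_{n,p}$ with the set of continuous homomorphisms $\alpha:\mZ_p^n\to G$,
write $X^\alpha$ for the fixed points of the image of $\alpha$, and put
\[ \Fix(X)=\coprod_{\alpha\in G_{n,p}}X^\alpha,\qquad
Z_G=\Fix(\ast)_{hG}\ \simeq\coprod_{[\alpha]\in G\bs G_{n,p}}BC(\alpha). \]
Here $g\in G$ acts on $\Fix(X)$ by $g(\alpha,x)=(g\alpha g^{-1},gx)$.

\begin{defn}
A discrete group $G$ has {\em finite dimension at $p$} if there is a finite dimensional
proper $G$-CW-complex with the mod $p$ homology of a point.
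It has {\em bounded $p$-torsion} if there is a $k$ such that
every finite $p$-subgroup has order at most $p^k$.
\end{defn}

\begin{eg}\label{eg:classes}
Both properties pass to subgroups.
They hold for groups of finite virtual cohomological dimension
by Serre's construction \cite[Theorem VIII.11.1]{Brown}.
They also hold for groups of type $FP_\infty$ in Kropholler's class $\mathbf{H}\mathfrak{F}$,
which contains the countable linear and soluble groups.
Indeed, the finite subgroups of such a group have bounded order \cite{Kro},
and $\un{E}G$ has a finite dimensional model \cite{KM}.
Groups of type $FP_\infty$, and in particular groups of type VF,
also satisfy the homological condition of Theorem A\,(ii).
\end{eg}

\begin{lemma}\label{lem:basic}
Suppose that the finite $p$-subgroups of $G$ have order at most $p^k$,
and let $X$ be a proper $G$-CW-complex of dimension $d$.
\begin{enumerate}[\em (i)]
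\item For every $\mZ_{(p)}$-module $M$ and every $i>d$,
the group $H^i(\Fix(X)_{hG};M)$ is annihilated by $p^{k(d+1)}$.
\item If $X$ is $\mF_p$-acyclic, then the maps $X_{hG}\to BG$ and $\Fix(X)_{hG}\to Z_G$
induce isomorphisms in mod $p$ homology, in $K(n)^*$ and $E^*$,
and in cohomology with coefficients in $\mZ_p$ or $E^*$.
\end{enumerate}
\end{lemma}
\begin{proof}
The $G$-CW-complex $\Fix(X)$ is proper and has dimension at most $d$.
In the spectral sequence of its skeleton filtration, $E_1^{s,t}$ is a product of groups
$H^t(BH;M)$ with $H\leq G$ finite. So it vanishes for $s>d$
and is annihilated by $p^k$ for $t>0$. This gives (i).

In (ii), each $X^\alpha$ is $\mF_p$-acyclic by Smith theory \cite[VII.10.5]{Brown}.
So both maps are mod $p$ homology isomorphisms.
Hence $p$ acts invertibly on the suspension spectra of their cofibers,
while the cohomology theories listed are represented by $p$-complete spectra.
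\end{proof}

We have $E^*=E^0[u^{\pm1}]$ with $E^0=W[[u_1,\dots,u_{n-1}]]$ and $W=W(\mF_{p^n})$.
Put $\Lambda_k=(\mZ/p^k)^n$. The ring $L^*=L(E^*)$ arises from $\colim_kE^*(B\Lambda_k)$
by inverting the Euler classes of the non-trivial characters.
We use the following facts from \cite[Section 5 and Theorem C]{HKR}.
The ring $L^*$ is faithfully flat over $E^*[1/p]$.
For $A=\mZ/p^{k_1}\times\dots\times\mZ/p^{k_r}$, the ring
\begin{equation}\label{eq:abelian}
E^0(BA)=E^0[[x_1,\dots,x_r]]/([p^{k_1}](x_1),\dots,[p^{k_r}](x_r))
\end{equation}
is finite free over $E^0$, where the $x_i$ are the Euler classes of the standard characters.
Moreover $E^1(BA)=0$, and $E^*(BA\times Y)\cong E^*(BA)\otimes_{E^*}E^*(Y)$ for all spaces $Y$.
Finally, \eqref{eq:LPS-B} is an isomorphism for finite groups.
Unadorned tensor products are formed over $E^*$,
and $H^m(Y;R^*)$ means $\prod_iH^i(Y;R^{m-i})$ for a graded group $R^*$.

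\begin{construction}[Chern character with bounded denominators]\label{con:Chern}
For a space or a pair $Y$ we define
\[ h^m(Y)\ =\ \prod_{i\geq0}\big(H^i(Y;E^{m-i})[1/p]\big). \]
This is a cohomology theory with values in $E^*$-modules,
although it does not satisfy the wedge axiom. There is an evident map
$\rho:L^*\otimes h^*(Y)\to H^*(Y;L^*)$.
We lift the Chern character to a transformation $\ch:E^*(Y)\to h^*(Y)$.

Let $F_m$ be the connective cover of $\Sigma^mE$, so that $E^m(Y)=[\Sigma^\infty_+Y,F_m]$.
The kernel and cokernel of each Hurewicz map $\pi_jF_m\to H_j(F_m;\mZ)$
are annihilated by a power of $p$, by the Atiyah--Hirzebruch spectral sequence
and the finiteness of the positive stable stems.
Let $i\geq 0$ be such that $m-i$ is even. Then $\pi_iF_m=E^{m-i}$ and $\pi_{i-1}F_m=0$.
So by the universal coefficient theorem, evaluation is an isomorphism
\begin{equation}\label{eq:evaluation}
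H^i(F_m;M)[1/p]\ \cong\ \Hom(E^{m-i},M)[1/p]
\end{equation}
for every $\mZ_{(p)}$-module $M$.
Let $\iota_{m,i}$ correspond to the identity of $M=E^{m-i}$, and set $\ch(x)=(x^*\iota_{m,i})_i$.
Since \eqref{eq:evaluation} is injective, the classes $\iota_{m,i}$ are compatible with
the maps $\Sigma F_m\to F_{m+1}$ and with multiplication by elements of $E^*$.
So $\ch$ is an $E^*$-linear transformation of cohomology theories.
For the same reason it lifts the usual Chern character $E^*(Y)\to H^*(Y;E^*[1/p])$.
Its component for $i=0$ is restriction to points.
\end{construction}

\begin{construction}[Character maps]\label{con:character}
Let $G$ be any discrete group. Each $\alpha\in G_{n,p}$ factors through some $\Lambda_k$
and then defines a homomorphism $\Lambda_k\times C(\alpha)\to G$.
The $\alpha$-component of the character map \eqref{eq:LPS-B} is the $L^*$-linear extension of
\[ E^*(BG)\to E^*(B\Lambda_k)\otimes E^*(BC(\alpha))\to H^*(BC(\alpha);L^*), \]
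where the second map comes from $E^*(B\Lambda_k)\to L^*$ and the Chern character.
It does not depend on $k$ and is natural in $G$. This is the map of \cite[Section 3]{LPS}.

Now suppose that the finite $p$-subgroups of $G$ have order at most $p^k$,
so that $G_{n,p}=\Hom(\Lambda_k,G)$. Let $X$ be a $G$-CW-complex,
and let $\Lambda_k$ act trivially on $\Fix(X)$.
The assignment $(\lambda,g;\alpha,x)\mapsto(g\alpha(\lambda);x)$ is a continuous functor from
the action groupoid of $\Lambda_k\times G$ on $\Fix(X)$ to that of $G$ on $X$.
On classifying spaces it gives a natural map $B\Lambda_k\times\Fix(X)_{hG}\to X_{hG}$.
Combining it with the K\"unneth isomorphism and Construction \ref{con:Chern}, we obtain
\[ E^*(X_{hG})\to E^*(B\Lambda_k)\otimes E^*(\Fix(X)_{hG})\to L^*\otimes h^*(\Fix(X)_{hG}). \]
The {\em refined character map} is the $L^*$-linear extension
\[ \psi_X\ :\ L^*\otimes E^*(X_{hG})\ \longrightarrow\ L^*\otimes h^*(\Fix(X)_{hG}). \]
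The same formulas apply to pairs. Since $L^*$ is flat over $E^*$, this makes $\psi$
a transformation of cohomology theories on $G$-CW-pairs.
For the one-point space we have $\chi^G_{n,p}=\rho\circ\psi_\ast$.
\end{construction}

\section{Character theory without cocompactness}\label{sec:character}

The goal of this section is Theorem B\,(i).
We attach all cells of a given dimension at once. The resulting infinite products
do not commute with $L^*\otimes-$, and the next lemma allows us to control them.

For a finite group $H$, let $\Cl(H)$ be the module of $E^*$-valued functions on $H\bs H_{n,p}$.
If the Sylow $p$-subgroups of $H$ have order at most $p^k$, we define
\[ c_H\ :\ E^*(BH)\to E^*(B\Lambda_k)\otimes\Cl(H),\qquad c_H(x)(\alpha)=\alpha^*x. \]
The $L^*$-linear map $L^*\otimes E^*(BH)\to L^*\otimes\Cl(H)$ induced by $c_H$
is the isomorphism $\chi^H_{n,p}$ of \cite{HKR}.

\begin{lemma}\label{lem:types}
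As $H$ runs over the finite groups whose Sylow $p$-subgroups have order at most $p^k$,
the triples $(E^*(BH),\Cl(H),c_H)$ fall into finitely many isomorphism classes.
\end{lemma}
\begin{proof}
Let $P$ be a Sylow $p$-subgroup of $H$. Let $\Phi$ be the set of homomorphisms
$\varphi:P'\to P$, for $P'\leq P$, that are given by conjugation with an element of $H$.
There are only finitely many pairs $(P,\Phi)$ up to isomorphism,
so it suffices to recover the triple from $(P,\Phi)$.

The transfer from $P$ to $H$ of the element $1$ is a unit in $E^0(BH)$,
because it restricts to the unit $[H:P]$ on a point.
So by the double coset formula, as in the stable element theorem of Cartan and Eilenberg,
restriction identifies $E^*(BH)$ with the set of $x\in E^*(BP)$
such that $\varphi^*x=x|_{P'}$ for all $\varphi\in\Phi$.
By Sylow's theorem, restriction identifies $\Cl(H)$ with the set of $f\in\Cl(P)$
such that $f(\varphi\alpha)=f(\alpha)$ for all $\varphi\in\Phi$ and $\alpha\in P'_{n,p}$.
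Under these identifications $c_H$ is the restriction of $c_P$.
\end{proof}

\begin{theorem}\label{thm:character}
Let $G$ be a discrete group with bounded $p$-torsion.
Then $\psi_X$ is an isomorphism for every finite dimensional proper $G$-CW-complex $X$.
\end{theorem}
\begin{proof}
Let $p^k$ bound the orders of the finite $p$-subgroups.
By induction over the finitely many skeleta and the five lemma, we may assume that
$X=\coprod_{j\in J}G/H_j$, where $J$ is an arbitrary set and the groups $H_j$ are finite. Then
\[ X_{hG}\simeq\coprod_{j\in J}BH_j\qquad\text{and}\qquad
\Fix(X)_{hG}\simeq\coprod_{j\in J}Z_{H_j}. \]
By Lemma \ref{lem:basic}\,(i) with $d=0$, only the factor with $i=0$ contributes to
$h^*(\Fix(X)_{hG})$. So $\psi_X$ is the $L^*$-linear extension of the composite
\[ \prod_JE^*(BH_j)\xra{\ \prod c_{H_j}\ }E^*(B\Lambda_k)\otimes\prod_J\Cl(H_j)
\longrightarrow L^*\otimes\prod_J\Cl(H_j). \]
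Here the finite free module $E^*(B\Lambda_k)$ has been moved past the product.

By Lemma \ref{lem:types} we can split $J$ into finitely many subsets
and so assume that all $c_{H_j}$ equal a single map $c_H$.
The modules $E^*(BH)$ and $\Cl(H)$ are finitely generated,
the former by \cite{Rav} and \cite[Theorem 8.6]{HS}.
They are finitely presented because $E^*$ is Noetherian.
For a finitely presented module $M$, the natural map $(\prod_JE^*)\otimes M\to\prod_JM$
is bijective. Hence $\psi_X$ is the tensor product of $\prod_JE^*$
with the isomorphism $\chi^H_{n,p}$.
\end{proof}

\begin{cor}\label{cor:character}
Let $G$ be a discrete group of finite dimension at $p$ with bounded $p$-torsion.
There are numbers $c$ and $d$ such that $p^c$ annihilates
$H^i(Z_G;\mZ_p)$ and $H^i(Z_G;E^*)$ for all $i>d$,
and the refined character map is an isomorphism
\[ L^*\otimes E^*(BG)\ \xra{\ \cong\ }\ L^*\otimes h^*(Z_G)
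\ =\ L^*\otimes\prod_{[\alpha]\in G\bs G_{n,p}}H^*(BC(\alpha);E^*). \]
\end{cor}
\begin{proof}
Choose a finite dimensional $\mF_p$-acyclic proper $G$-CW-complex $X$.
The first claim follows from Lemma \ref{lem:basic},
and it implies $h^*(Z_G)=H^*(Z_G;E^*)[1/p]$.
Part (ii) of that lemma identifies $\psi_\ast$ with $\psi_X$,
so Theorem \ref{thm:character} applies.
\end{proof}

\section{When is the character map an isomorphism?}\label{sec:range}

We now prove Theorem B\,(ii). The obstructions come from one observation.
The ring $E^0$ is Noetherian, and the submodules $p^{-j}E^0$ of $L^0$
form a strictly increasing chain. Hence:
\begin{equation}\label{eq:denominators}
\text{a finitely generated $E^0$-submodule of $L^0$ contains only finitely many $p^{-j}$,
$j\geq0$.}
\end{equation}

\begin{prop}\label{prop:necessary}
Let $G$ be any discrete group. If $\chi^G_{n,p}$ is surjective, then $G$ has bounded $p$-torsion.
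\end{prop}
\begin{proof}
Let $\delta_G$ be the element of the target whose component is $1$ at the trivial tuple
and $0$ at all other tuples. Write
$\delta_G=\chi^G_{n,p}(\sum_jl_j\otimes y_j)$ as a finite sum
with $l_j\in L^0$ and $y_j\in E^0(BG)$.

Let $A$ be a finite abelian $p$-subgroup of $G$. In the notation of \eqref{eq:abelian}, put
\[ \tau\ =\ \prod_{i=1}^r\frac{[p^{k_i}](x_i)}{x_i}\ \in\ E^0(BA). \]
The character of $\tau$ has the value $|A|$ at the trivial tuple.
At any other tuple some $x_i$ has an invertible value, and $x_i\tau=0$,
so the value of $\tau$ is zero. Thus $\chi^A_{n,p}(1\otimes\tau)=|A|\,\delta_A$.
As the character map is natural, and injective for $A$, we get
\[ |A|\cdot\sum_jl_j\otimes y_j|_A\ =\ 1\otimes\tau. \]
Modulo the maximal ideal of $E^0$, the ring $E^0(BA)$ is the truncated polynomial algebra
with relations $x_i^{q_i}=0$, where $q_i=p^{nk_i}$, and $\tau$ is a unit multiple of
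$\prod_ix_i^{q_i-1}\neq0$. So $\tau$ is part of a basis of the free module $E^0(BA)$,
and there is an $E^0$-linear map $\theta:E^0(BA)\to E^0$ with $\theta(\tau)=1$.
Applying $\theta$ shows that
\[ 1/|A|\ =\ \sum_jl_j\,\theta(y_j|_A)\ \in\ \sum_jE^0\,l_j. \]
The last module does not depend on $A$, so $|A|$ is bounded by \eqref{eq:denominators}.

In an arbitrary finite $p$-group $P$, a maximal normal abelian subgroup $A$
is its own centralizer, so $|P|\leq|A|\cdot|\Aut(A)|$.
Hence all finite $p$-subgroups of $G$ have bounded order.
\end{proof}

\begin{lemma}\label{lem:algebra}
Let $B$ be a $\mZ_{(p)}$-module with torsion submodule $T$.
\begin{enumerate}[\em (i)]
\item The map $L^0\otimes_{E^0}\Hom(B,E^0)\to\Hom(B,L^0)$ is bijective
if $B/T$ is finitely generated, and it is not surjective otherwise.
\item Suppose that $B/T$ is finitely generated. Then $L^0\otimes_{E^0}\Ext(B,E^0)$ vanishes
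if and only if $T$ is annihilated by a power of $p$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Both sides depend only on $B/T$, which is free if it is finitely generated.
This gives the first claim. Now suppose that the map is surjective.
Then every homomorphism $B\to L^0$ takes values in a finitely generated $E^0$-submodule.
By \eqref{eq:denominators}, no homomorphism $B\to\mQ$ is onto,
so each of them has cyclic image.
If $B$ contained linearly independent elements $b_1,b_2,\dots$,
we could send $b_j$ to $p^{-j}$. So $B\otimes_\mZ\mQ$ is finite dimensional,
and its coordinate functions embed $B/T$ into a finitely generated module.

(ii) We have $\Ext(B,E^0)=\Ext(T,E^0)$, so the condition on $T$ is sufficient.
Conversely, vanishing and faithful flatness imply that $\Ext(T,E^0)$ is a torsion group.
Since $\mZ_p$ is a direct summand of $E^0$, the compact group
$\Ext(T,\mZ_p)\cong\Hom(T,\mQ_p/\mZ_p)$ is then torsion as well.
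By Baire's theorem it has finite exponent, and hence so does $T$.
\end{proof}

\begin{theorem}\label{thm:iff}
Let $G$ be a discrete group of finite dimension at $p$.
Then $\chi^G_{n,p}$ is an isomorphism if and only if conditions
{\em (a)}, {\em (b)} and {\em (c)} of Theorem B hold.
If $\chi^G_{n,p}$ is surjective, then every $H_i(Z_G;\mZ_{(p)})$
is finitely generated modulo torsion.
\end{theorem}
\begin{proof}
By Proposition \ref{prop:necessary} we may assume (a).
Corollary \ref{cor:character} then identifies $\chi^G_{n,p}$ in each degree
with a product of the maps
\[ \rho_i\ :\ L^0\otimes_{E^0}H^i(Z_G;E^0)\ \longrightarrow\ H^i(Z_G;L^0), \]
over all even or over all odd $i$. The sources of these maps vanish for $i>d$.
Put $B_i=H_i(Z_G;\mZ_{(p)})$. We have $H^i(Z_G;L^0)=\Hom(B_i,L^0)$ and an exact sequence
\[ 0\to\Ext(B_{i-1},E^0)\to H^i(Z_G;E^0)\to\Hom(B_i,E^0)\to0. \]
Lemma \ref{lem:algebra} now gives the statement on surjectivity.
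It also shows that all $\rho_i$ are bijective if and only if every $B_i$ is the sum
of a finitely generated free module and a module annihilated by a power of $p$.

This condition follows from (b) and (c). Conversely, for $i=0$ it is (b).
For $i>d$, the groups $\Hom(B_i,\mZ_p)$ and $\Ext(B_i,\mZ_p)$ are annihilated by the
number $p^c$ of Corollary \ref{cor:character}. So in these degrees the free summand vanishes
and $p^cB_i=0$. This gives (c).
\end{proof}

\section{Morava \texorpdfstring{$K$}{K}-theory and Euler characteristics}\label{sec:Morava}

This section contains the proof of Theorem A. We first derive the formula
and then determine when it applies at all heights.
We call a space {\em $K(n)$-finite} if its $K(n)$-homology,
or equivalently its $K(n)$-cohomology, is finite dimensional.

\begin{theorem}\label{thm:Euler}
Let $G$ be a discrete group of finite dimension at $p$ with bounded $p$-torsion,
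and suppose that $BG$ is $K(n)$-finite. Then $G\bs G_{n,p}$ is finite,
each $\chi_{\mZ_p}(BC(\alpha))$ is defined, and
\[ \chi_{K(n)}(BG)\ =\ \sum_{[\alpha]\in G\bs G_{n,p}}\chi_{\mZ_p}(BC(\alpha)). \]
\end{theorem}
\begin{proof}
The $E$-cohomology of a $K(n)$-finite space is finitely generated over $E^*$
by \cite[Theorem 8.6]{HS}. As $E^0$ is a regular local ring, $E^*(BG)$ has a finite free
resolution. So the $E$-module spectrum $F(BG_+,E)$ is built from finitely many copies
of $E$ and $\Sigma E$. Let $e$ be the number of the former minus the number of the latter.
Then $e=\rk E^0(BG)-\rk E^1(BG)$, where $\rk$ is the rank over the domain $E^0$.
The quotient $K=E/(p,u_1,\dots,u_{n-1})$ is the $2$-periodic form of $K(n)$
with coefficient field $\mF_{p^n}$, and $K\wedge_EF(BG_+,E)\simeq F(BG_+,K)$.
So also $e=\chi_{K(n)}(BG)$.

Put $M_i=H^i(Z_G;E^0)[1/p]$. By Corollary \ref{cor:character} and faithful flatness,
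$\bigoplus_iM_i$ is finitely generated over $E^0[1/p]$.
Ranks can be computed after extending scalars to a residue field of $L^0$
that lies over the zero ideal of $E^0$. So the corollary also gives
\[ \chi_{K(n)}(BG)\ =\ \sum_i(-1)^i\rk M_i. \]

Cohomology commutes with products of coefficient groups, so
\[ H^i(Z_G;E^0)\ =\ H^i(Z_G;W)[[u_1,\dots,u_{n-1}]]. \]
Hence each $u_j$ acts injectively on $M_i/(u_1,\dots,u_{j-1})$, and
\[ M_i/(u_1,\dots,u_{n-1})\ =\ W\otimes_{\mZ_p}H^i(Z_G;\mZ_p)[1/p]. \]
The $u_j$ generate a maximal ideal of $E^0[1/p]$,
and they form a regular system of parameters in the localization at this ideal.
So $M_i$ is free over that localization, and therefore
$\rk M_i=\dim_{\mQ_p}H^i(Z_G;\mZ_p)[1/p]$.
For $i=0$ this shows that $G\bs G_{n,p}$ is finite, and the remaining claims follow.
\end{proof}

\begin{cor}\label{cor:rank}
Let $G$ have finite dimension at $p$, and suppose that its elementary abelian
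$p$-subgroups have bounded rank. Then the formula of Theorem \ref{thm:Euler} holds
whenever $BG$ is $K(n)$-finite and $G\bs G_{n,p}$ is finite.
\end{cor}
\begin{proof}
Finiteness of $G\bs G_{n,p}$ bounds the exponent, and hence the order,
of the finite abelian $p$-subgroups. So $G$ has bounded $p$-torsion,
as at the end of the proof of Proposition \ref{prop:necessary}.
\end{proof}

\begin{prop}\label{prop:finite}
Let $G$ have bounded $p$-torsion, and let $X$ be a finite dimensional proper $G$-CW-complex.
If $H_i(X_{hG};\mF_p)$ is finite for all $i$, then $X_{hG}$ is $K(n)$-finite for all $n\geq1$.
\end{prop}
\begin{proof}
Consider the Postnikov cofiber sequences $S(m)\to K(n)\to T(m)$,
where $S(m)=\tau_{\geq-m}K(n)$ and $T(m)=\tau_{<-m}K(n)$.
The homotopy colimit of $T(0)\to T(1)\to\cdots$ is trivial.
If a space $Y$ has finite mod $p$ homology in each degree, then each group $S(m)_j(Y)$ is finite,
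by the Atiyah--Hirzebruch spectral sequence.
Call a space or a pair $Y$ {\em tame} if for all $j$ and $m$ there is an $m'\geq m$
such that $T(m)_j(Y)\to T(m')_j(Y)$ is zero.

Let $P$ be a finite $p$-group. Then $K(n)_j(BP)$ is finite by Ravenel's theorem \cite{Rav},
so $T(m)_j(BP)$ is finite. The colimit over $m$ vanishes, so $BP$ is tame.
If $P$ is a Sylow $p$-subgroup of a finite group $H$,
then $T(m)_j(BP)\to T(m)_j(BH)$ is surjective by the transfer.
So a choice of $m'$ that works for $P$ also works for $H$.
Only finitely many $P$ occur in $G$ up to isomorphism.
Hence any disjoint union of classifying spaces of finite subgroups of $G$ is tame.
If a subcomplex $Y'$ and the pair $(Y,Y')$ are tame, then so is $Y$, by the long exact sequence.
Induction over the skeleta of $X$ shows that $X_{hG}$ is tame.

It follows that for fixed $j$ and large $m$ the map $K(n)_j(X_{hG})\to T(m)_j(X_{hG})$ is zero.
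So $K(n)_j(X_{hG})$ is a quotient of the finite group $S(m)_j(X_{hG})$.
As $K(n)$ is periodic, this proves the claim.
\end{proof}

The converse holds for arbitrary spaces.

\begin{prop}\label{prop:converse}
If $Y$ is a $K(n)$-finite space, then $H_i(Y;\mF_p)$ is finite for all $i<n$.
\end{prop}
\begin{proof}
{\em Step 1: reduced homotopy orbits of a finite group acting on a $K(n)$-finite
pointed space $U$ are $K(n)$-finite.}
By the transfer we may assume that the group is a $p$-group,
and by induction along a subnormal series that it is $C_p$.
We use a Gysin argument, as in \cite{Rav}.
Let $x$ be the Euler class of a faithful character of $C_p$.
The cokernel of $x$ on the reduced $K(n)$-cohomology of $U_{hC_p}$
embeds into that of $(U\wedge S^1_+)_{hC_p}$.
The latter is finite dimensional because $S^1$ is a finite free $C_p$-CW-complex.
Since $x$ is nilpotent, the claim follows.

{\em Step 2: the symmetric powers $SP^mU$ of a $K(n)$-finite space $U$ are $K(n)$-finite.}
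We may take $U$ to be the realization of a simplicial set,
so that $D=U^m$ is a $\Sigma_m$-CW-complex. Each fixed set $D^H$ is a power of $U$,
so it is $K(n)$-finite by the K\"unneth theorem.
Let $D^{>H}$ be the union of the $D^{H'}$ for $H'$ strictly containing $H$.
It is $K(n)$-finite by the Mayer--Vietoris sequence,
as intersections of fixed sets are fixed sets.
Filtering by orbit types gives a finite filtration of $D/\Sigma_m$
whose quotients are the orbit spaces of $N(H)/H$ acting on $D^H/D^{>H}$.
These actions are free away from the base point, so Step 1 applies.

{\em Step 3.} Let $U=Y_+\wedge(S^1\cup_pe^2)$. This space is connected and $K(n)$-finite,
and $H_{i+1}(U;\mZ)$ is the vector space $V=H_i(Y;\mF_p)$.
By the Dold--Thom theorem, $K(V,i+1)$ is a homotopy retract of $SP^\infty U$.
Since $i+1\leq n$, the reduced $K(n)$-homology of $K(\mF_p,i+1)$ is non-zero \cite{RW}.
Choose a non-zero class in it, carried by a finite subcomplex $F$.
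Each element of a basis of $V$ gives a map $F\to K(V,i+1)\to SP^\infty U$.
The resulting classes in $K(n)_*(SP^\infty U)$ are linearly independent,
as the coordinate projections of $V$ show.

By Steenrod's stability theorem \cite[Section 22]{Steenrod},
the map $SP^mU\to SP^\infty U$ is a homology isomorphism in degrees below $m$.
So for $m>\dim F$, every map $F\to SP^\infty U$ lifts stably to $SP^mU$.
Hence $\dim V\leq\dim K(n)_*(SP^mU)$, which is finite by Step 2.
\end{proof}

Together with Lemma \ref{lem:basic}\,(ii), the two propositions give:

\begin{cor}\label{cor:finite}
Let $G$ be a discrete group of finite dimension at $p$ with bounded $p$-torsion.
Then $BG$ is $K(n)$-finite for all $n\geq1$ if and only if
$H_i(BG;\mF_p)$ is finite for all $i\geq0$.
\end{cor}

\section{Examples and counterexamples}\label{sec:examples}

We first construct the group of Theorem C.
Afterwards we test the hypotheses of Theorems A and B.

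\subsection{A group of type VF}

Let $Q=\td{\sigma}$ be cyclic of order $p$, and let $T=\td{t}$ be infinite cyclic.
A group has {\em type F} if it has a finite classifying space.
The first lemma is in the spirit of Jones' converse to Smith theory \cite{Jones}.

\begin{lemma}\label{lem:M}
There is a contractible simplicial complex with a cocompact action of $T\times Q$
such that $T$ acts freely, and such that the reduced integral homology of the
$Q$-fixed set is $\mZ[1/p]$, concentrated in degree $2$.
\end{lemma}
\begin{proof}
Let $M_0$ be the universal cover of the mapping torus of a degree $p$ self-map of $S^2$.
We let $T$ act by deck transformations and $Q$ act trivially.
For a suitable choice of the generator $t$, the reduced homology of $M_0$ is
$\mZ[T]/(1-pt)\cong\mZ[1/p]$ in degree $2$.
Attach a free $(T\times Q)$-orbit of $3$-cells along the class of $1$ in $\pi_2=H_2$.
The result is $2$-connected and $3$-dimensional,
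and its third homology group is the ideal $(1-\sigma,1-pt)$ of $\mZ[T\times Q]$.

Put $\nu=1+\sigma+\dots+\sigma^{p-1}$. We have $(1-\sigma)(1-\nu t)=1-\sigma$,
and $1-\nu t\equiv1-pt$ modulo $1-\sigma$. So the ideal is generated by $1-\nu t$.
This element is not a zero divisor, since its lowest coefficient as a polynomial in $t$ is $1$.
Thus the ideal is free of rank one. By the Hurewicz theorem, attaching one free orbit
of $4$-cells gives a contractible complex, and its $Q$-fixed set is still $M_0$.
By equivariant simplicial approximation, this complex is equivariantly homotopy equivalent
to a cocompact simplicial complex.
\end{proof}

\begin{construction}\label{con:N}
Let $M$ be the barycentric subdivision of the complex of Lemma \ref{lem:M}.
It is a flag complex, its simplices have invariant vertex orderings,
and $M^Q$ is a full subcomplex.
Let $A$ be the right angled Artin group of $M$,
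generated by the vertices, with adjacent vertices commuting.
The universal cover $X_M$ of its Salvetti complex is a finite dimensional
contractible cube complex, see \cite[Section 2]{Leary}.
Its vertex set is $A$. It has a $(j+1)$-cube $(g,\tau)$ for each $g\in A$
and each $j$-simplex $\tau$ of $M$, with lowest vertex $g$.
The codimension one faces of this cube are $(g,\tau\setminus v)$ and $(gv,\tau\setminus v)$
for $v\in\tau$. The group $A\rtimes(T\times Q)$ acts on $X_M$, preserving lowest vertices.

Put $\Gamma=A\rtimes T$. Let $\eta:\Gamma\to\mZ$ send every vertex of $M$ to $1$ and $t$ to $0$.
Let $s:\Gamma\to\mZ$ send $A$ to $0$ and $t$ to $1$. Both homomorphisms are $Q$-invariant.
Since $T$ acts freely and cocompactly on the contractible complex $M$,
the kernel of $\eta$ has type F by \cite[Section 2]{Leary}. So $\Gamma$ has type F as well.

We now use the invariants of Bieri and Renz \cite{BR,Renz}.
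For every $m$, the subset $\Sigma^m(\Gamma)$ of the character sphere is open,
and the kernel of a non-zero homomorphism $\phi:\Gamma\to\mZ$ has type $F_m$
if and only if the classes of $\phi$ and $-\phi$ lie in $\Sigma^m(\Gamma)$.
Choose $m\geq2$ at least as large as the cohomological dimension of $\Gamma$.
The classes of $a\eta+s$ converge to the class of $\eta$ as $a\to\infty$.
So we can fix an integer $a\geq1$ such that
\[ N\ =\ \ker(a\eta+s) \]
has type $F_m$. Then $N$ is finitely presented and of type $FP$,
so $BN$ is finitely dominated. Hence $N\times\mZ$ has type F by \cite{Mather}.

Let $\sigma$ act on $\mZ[\zeta]\cong\mZ^{p-1}$ as multiplication by
a primitive $p$-th root of unity $\zeta$. The group
\[ G\ =\ (N\times\mZ[\zeta])\rtimes Q \]
is then of type VF.
\end{construction}

\begin{prop}\label{prop:fixed}
In the situation of Construction \ref{con:N}, the following hold.
\begin{enumerate}[\em (i)]
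\item Every subgroup of order $p$ of $N\rtimes Q$ is conjugate to $Q$ by an element of $N$.
\item The total homology of $BN^Q$ is finite dimensional over $\mQ$ and over $\mF_p$, and
$\chi_{\mF_p}(BN^Q)=\chi_\mQ(BN^Q)+1$.
\item The group $H_3(BN^Q;\mZ_{(p)})$ maps onto $\mQ$.
\end{enumerate}
\end{prop}
\begin{proof}
For each $g\in A$ there is a unique integer $j$ with $gt^j\in N$.
So $N$ acts simply transitively on the vertices of $X_M$, and hence freely on $X_M$.
The stabilizer of the vertex $1$ in $N\rtimes Q$ is $Q$.
A subgroup of order $p$ fixes a point of $X_M$ by Smith theory.
It therefore preserves a cube and fixes its lowest vertex. This proves (i).

The fixed set $X_M^Q$ is the union of the cubes $(g,\tau)$
with $g\in A^Q$ and $\tau\subset M^Q$. It is connected by Smith theory,
so $A^Q$ is generated by the vertices of $M^Q$.
Thus $X_M^Q=X_{M^Q}$ is contractible.
The group $N^Q$ acts freely on it, and simply transitively on its vertices.
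So $BN^Q=X_M^Q/N^Q$ has one vertex, and one $(j+1)$-cell $(1,\tau)$
for each $j$-simplex $\tau$ of $M^Q$.
For $v\in\tau$, the element $vt^{-a}$ of $N^Q$ carries the cube $(1,t^a(\tau\setminus v))$
to $(v,\tau\setminus v)$.
Hence the cellular chain complex of $BN^Q$ with coefficients in a ring $R$ is
\[ R\xleftarrow{\ 0\ }C_0\xleftarrow{(t^a-1)\partial}C_1
\xleftarrow{(t^a-1)\partial}C_2\longleftarrow\cdots, \]
where $(C_*,\partial)$ is the simplicial chain complex of $M^Q$ over $R$.
The latter is a finite complex of finitely generated free $R[T]$-modules.
Let $B_j\subset C_j$ denote the boundaries. As $t^a-1$ acts injectively on $C_*$,
we obtain exact sequences
\[ 0\to B_j/(t^a-1)B_j\to H_{j+1}(BN^Q;R)\to H_j(M^Q;R)\to0. \]
For $R=\mZ_{(p)}$ and $j=2$ this gives (iii).

Now let $R$ be $\mQ$ or $\mF_p$. Then $B_j$ is free over the principal ideal domain $R[T]$,
say of rank $b_j$. The homology of $C_*$ is finite dimensional over $R$,
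so $b_j+b_{j-1}$ is the rank of $C_j$. Therefore $b_j$ is the same for both fields, and
\[ \dim H_{j+1}(BN^Q;R)\ =\ a\,b_j+\dim H_j(M^Q;R). \]
The complex $M^Q$ is $\mF_p$-acyclic and has the rational homology of $S^2$.
So the Betti numbers of $BN^Q$ over the two fields agree,
except that the third one is larger by $1$ over $\mQ$. This proves (ii).
\end{proof}

\begin{theorem}\label{thm:VF}
Let $G$ be the group of Construction \ref{con:N}, and let $n\geq1$.
Then both sides of \eqref{eq:LPS-A} are defined, the left hand side exceeds
the right hand side by $p(p^n-1)$, and $\chi^G_{n,p}$ is not surjective.
\end{theorem}
\begin{proof}
Every non-trivial finite subgroup of $G$ maps isomorphically onto $Q$.
By Proposition \ref{prop:fixed}\,(i) it is conjugate to the group generated by
$(1,\lambda)\sigma$ for some $\lambda\in\mZ[\zeta]$. All these elements have order $p$.
Two of them are conjugate exactly when the values of $\lambda$ agree in
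$\mZ[\zeta]/(1-\zeta)\cong\mF_p$. So $G$ has $p$ conjugacy classes of subgroups of order $p$.
Since $\mZ[\zeta]^Q=0$, their centralizers are isomorphic to $N^Q\times Q$.
A non-trivial tuple is determined by the subgroup that it generates and by its image in $Q^n$,
and this image is invariant under conjugation.
Hence there are $p(p^n-1)$ classes of non-trivial tuples.

For each of them, the transfer and Proposition \ref{prop:fixed}\,(ii) give
\[ \chi_{\mZ_p}(BC(\alpha))=\chi_{\mZ_p}(BN^Q)=\chi_{\mF_p}(BN^Q)=\chi_\mQ(BC(\alpha))+1. \]
For the trivial tuple we have $\chi_{\mZ_p}(BG)=\chi_\mQ(BG)$, because $G$ is of type VF.
The first two claims now follow from Theorem A.
By Proposition \ref{prop:fixed}\,(iii), the module $H_3(Z_G;\mZ_{(p)})$
is not finitely generated modulo torsion. So Theorem \ref{thm:iff} gives the last claim.
\end{proof}

\subsection{Infinite dimension and unbounded torsion}

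\begin{eg}\label{eg:KT}
By the Kan--Thurston theorem, in the version of \cite{LearyKT},
there is a torsion-free group $G$ with a homology isomorphism $BG\to B\mZ/p$.
The set $G_{n,p}$ has one element, and conditions (a), (b) and (c) of Theorem B hold.
However, $\chi_{K(n)}(BG)=p^n$ while $\chi_{\mZ_p}(BG)=\chi_\mQ(BG)=1$.
The source of the character map is free of rank $p^n$, and its target is free of rank $1$.
So finite dimension cannot be omitted from Theorem A\,(i) or from either part of Theorem B.
\end{eg}

\begin{eg}\label{eg:affine}
Let $k$ be an algebraic closure of $\mF_p$, and let $G=k\rtimes k^\times$.
This group is countable and locally finite, so it acts on a tree with finite stabilizers.
For $q=p^r$, the mod $p$ homology of $\mF_q\rtimes\mF_q^\times$ vanishes in degrees
$0<i<r(p-1)$ by \cite[Section 11]{Quillen}.
Hence $G$ is $\mF_p$-acyclic, and $\chi_{K(n)}(BG)=1$ for all $n$.
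There are two conjugacy classes in $G_{1,p}$, with centralizers $G$ and $k$.
Both centralizers have $p$-adic and rational Euler characteristic $1$.
So at height one, the right hand side of the formula in Theorem A equals $2$.
\end{eg}

\begin{eg}\label{eg:dihedral}
Let $p$ be odd, let $\Oc=W(\mF_{p^2})$, and let $U\cong\mZ/(p+1)\times\mZ_p$
be its group of units of norm one. Choose a topological generator $w$ of $U$.
The infinite dihedral group $D_\infty=\td{w}\rtimes C_2$ acts on $\Oc$
through multiplication by $w$ and Galois conjugation.
Let $A\cong(\mZ/p^\infty)^2$ be the Pontryagin dual of $\Oc$, and put $G=A\rtimes D_\infty$.
This group is an amalgam of two countable locally finite groups,
so $\un{E}G$ has a $2$-dimensional model.
Its elementary abelian $p$-subgroups have rank at most $2$, and $G\bs G_{1,p}$ is infinite.
We claim that nevertheless $BG$ is $K(1)$-acyclic.

The mod $p$ complex $K$-homology of $BA$ is even. In degree zero it is the module of
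locally constant functions $\Oc\to\mF_p$, as one sees by writing $A$ as the union
of the duals of the groups $\Oc/p^r$. This module is $\mF_p\oplus V$,
where $V$ consists of the functions that vanish at $0$.
Since $D_\infty$ is $\mF_p$-acyclic, it suffices to show that $H_*(D_\infty;V)=0$.

A function $f\in V$ factors through some $\Oc/p^r$.
Passing to $\Oc/p^{r+1}$ multiplies the length of every non-zero $w$-orbit by $p$.
So the sum of $f$ over each $w$-orbit of $\Oc/p^{r+1}$ vanishes, and hence $f\in(w-1)V$.
Thus $H_0(\td{w};V)=0$. Moreover, $H_1(\td{w};V)=V^U$.
Every element of $\Oc$ lies in the same $U$-orbit as its Galois conjugate,
so $C_2$ fixes the functions in $V^U$. As $C_2$ inverts $w$, it acts on $H_1(\td{w};V)$ by $-1$.
Since $p$ is odd, the claim follows.
\end{eg}

\end{document}
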